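\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\real}{\mathbb R}
\newcommand{\rand}{\partial}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PF}{\mathcal P}
\newcommand{\NF}{\mathcal N}
\newcommand{\SF}{\mathcal S}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{The optimal multiplicity of quasi-geodetic trees\\ in hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every proper hyperbolic geodetic space whose boundary is doubling and has topological dimension $n$ contains a rooted $\real$-tree whose rays from the root are uniformly quasi-geodetic and which has at least one and at most $n+2$ such rays to each boundary point.
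The bound $n+2$ is best possible for every $n$, and the doubling assumption cannot be omitted.
The bound drops to $n+1$ for hyperbolic groups, and also for all locally finite hyperbolic graphs if the rays need not be quasi-geodetic.
\end{abstract}

\section{Introduction}

A tree can imitate a hyperbolic space in two respects: its rays can be nearly geodetic, and its ends can correspond closely to the points of the hyperbolic boundary.
The second aim has a topological limit.
If the ends are mapped continuously onto a boundary of dimension~$n$, then by a theorem of Hurewicz some point has at least $n+1$ preimages.
We call the supremum of the numbers of preimages the \emph{multiplicity} of the tree.

For hyperbolic graphs of bounded degree, abstract trees of finite multiplicity go back to Gromov~\cite[Section~7.6]{Gromov}, see also~\cite[Chapter~5]{CP}.
Hamann~\cite{HamannSpanning} found spanning trees of finite multiplicity in all locally finite hyperbolic graphs whose boundary has finite Assouad dimension, and left open whether the multiplicity can be bounded in terms of the topological dimension.
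Basu and Mj~\cite{BasuMj} showed that the random geodesic trees of first passage percolation on a hyperbolic group have finite multiplicity, which is again at least $n+1$.

The result closest to ours is the main theorem of~\cite{HamannTree}.
It provides a rooted $\real$-tree with uniformly quasi-geodetic rays in every proper hyperbolic geodetic space $X$ whose boundary has finite Assouad dimension.
The bound on the multiplicity proved there is $N^{2+\log_2(8N^2)}$, where $N$ is the doubling constant of~$\rand X$.

\medskip

In this article we determine the optimal bound.
Let $n$ be the topological dimension of~$\rand X$.
\begin{enumerate}[$\bullet$]
\item Under the same assumptions on $X$, there is a rooted $\real$-tree with uniformly quasi-geodetic rays and multiplicity at most $n+2$ (Theorem~\ref{thm_main}).
\item For every $n\ge0$ there is such a space, even a graph of bounded degree, in which $n+1$ cannot be achieved (Theorem~\ref{thm_sharp}).
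\item Without the assumption on the Assouad dimension there is no bound, even for $n=0$ (Theorem~\ref{thm_nondoubling}).
\end{enumerate}
The value $n+1$ is attained in two situations.
The first is when the Nagata dimension of the doubling boundary equals~$n$, which includes all hyperbolic groups (Corollary~\ref{cor_groups}).
The second is for arbitrary locally finite hyperbolic graphs, if the rays need not be quasi-geodetic (Theorem~\ref{thm_top}).
This answers the question from~\cite{HamannSpanning}.
We do not characterise the individual spaces that need $n+2$.

\medskip

The trees are assembled from partitions of a graph into connected sets, few of which accumulate at any boundary point.
Dimension theory provides suitable covers of the boundary, but their members may be interwoven over many scales, and they have to be realised by disjoint subgraphs.
In Section~\ref{sec_construction} we show that this is possible except where a sparse family of balls cuts the space into small pieces.
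These balls cost one additional ray.
In the final section we use planarity to show that this cost is real.

\section{Hyperbolic spaces}\label{sec_hyp}

We refer to~\cite{BS,GH,Vaisala} for the basic theory.
Let $X$ be a proper $\delta$-hyperbolic geodetic space with base point~$o$, Gromov-product $(x,y)$ and boundary~$\rand X$, which we always assume to be non-empty.
For small $\varepsilon>0$ there is a metric $\varrho$ on $\widehat X=X\cup\rand X$ with
\[\tfrac12e^{-\varepsilon(x,y)}\le\varrho(x,y)\le e^{-\varepsilon(x,y)}\qquad\text{for all }x\ne y,\]
see~\cite[Section~5]{Vaisala}.
We fix such a metric and put $\sigma(t):=e^{-\varepsilon t}$.

As in~\cite{HamannTree}, an $\real$-tree in $X$ is a subspace $T$ that is an $\real$-tree in its length metric.
The trees we construct are embedded locally finite graphs.
We call a rooted $T$ \emph{quasi-geodetic} if its rays from the root, parametrised by arc length, are quasi-geodesics of $X$ with common constants.
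We say that $T$ \emph{represents}~$\rand X$ if the inclusion extends to a continuous map $\widehat T\to\widehat X$ that maps $\rand T$ onto~$\rand X$.
The \emph{multiplicity} of $T$ is then the supremum of the sizes of the fibres of $\rand T\to\rand X$.

\medskip

Now let $G$ be an infinite connected locally finite hyperbolic graph with vertex set $V$ and base vertex~$o$.
Then $\widehat V:=V\cup\rand G$ is compact with respect to~$\varrho$.
For $P\sub V$ let $\rand P$ be the set of accumulation points of $P$ in~$\rand G$.
The \emph{height} of a vertex is $h(v):=d(o,v)$.
We fix a spanning tree $T_0$ that preserves all heights.
The words \emph{parent}, \emph{ancestor} and \emph{descendant} refer to~$T_0$, and every vertex is its own ancestor and descendant.
The ancestor of $v$ of height $t$ is~$v(t)$.
By K\H{o}nig's lemma, every boundary point is the limit of a ray of~$T_0$.

In Sections~\ref{sec_systems}, \ref{sec_construction} and~\ref{sec_graphs}, distances and diameters refer to~$\varrho$, while the \emph{length} of a path is its number of edges.
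The following facts are immediate from the inequalities for~$\varrho$.
\begin{enumerate}[(H1)]
\item We have $\varrho(v,v(t))\le\sigma(t)$, and $\varrho(u,v)\le\sigma(h(v)-1)$ for adjacent $u,v$.
\item There is an integer $c\ge1$ such that any two vertices $x,y$ of the same height $t$ with $\varrho(x,y)\le3\sigma(t)$ are joined by a path of length at most $c$ that lies within $c\sigma(t)$ of~$x$. We call such a path a \emph{bridge}.
\item If $G$ has bounded degree, then for every $A$ there is an $A'$ such that, for all~$t$, a set of diameter at most $A\sigma(t)$ contains at most $A'$ vertices of height at most $t+A$.
\end{enumerate}
For (H2) and (H3), note that the vertices in question have bounded graph distance.
By (H1) and (H3), the space $\widehat V$ is doubling if $G$ has bounded degree.

\section{Dimensions of the boundary}

We write $\dim$ for the topological and $\dim_A$ for the Assouad dimension.
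The latter is finite if and only if the space is doubling.
The \emph{order} of a family of sets is the largest number of members with a common point.
If a finite family of closed sets in a compact metric space has order at most~$m$, then every set of sufficiently small diameter meets at most $m$ members.

We use the following classical results, see~\cite{Engelking} and, for~(ii), \cite{Ostrand}.

\begin{thm}\label{thm_dim}
Let $\Omega$ be a compact metric space with $\dim\Omega=n$.
\begin{enumerate}[{\em (i)}]
\item Every finite open cover of $\Omega$ has a closed shrinking of order at most $n+1$.
\item For every $r>0$, the space $\Omega$ is covered by $n+1$ finite families, each consisting of disjoint closed sets of diameter at most~$r$.
\item Every continuous map from a zero-dimensional compact metric space onto $\Omega$ has a fibre with at least $n+1$ points.
\item If $\Omega$ is an $n$-dimensional box, then every finite closed cover with no member meeting two opposite faces has order at least $n+1$.\qed
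\end{enumerate}
\end{thm}

The \emph{Nagata dimension} $\dim_N\Omega$ is the least $m$ for which there is an $A$ such that, for every $r>0$, the space is covered by $m+1$ families, each consisting of sets of diameter at most $Ar$ and mutual distance more than~$r$.
It is invariant under quasisymmetries and satisfies $\dim\le\dim_N$, see~\cite{LS}.
Le Donne and Rajala~\cite{LR} proved $\dim_N\le\dim_A$.
Buyalo and Lebedeva~\cite{BL} proved that the boundary of a proper hyperbolic geodetic space with a cobounded isometry group is doubling and satisfies $\dim_N=\dim$.
(They use the capacity dimension, which agrees with $\dim_N$ for compact spaces.)

\medskip

An \emph{$r$-chain} is a finite sequence in which consecutive points have distance at most~$r$.
The \emph{$r$-components} of a set $Y$ are the classes of points joined by $r$-chains in~$Y$.
We shall need sparse sets that can nevertheless be reached from everywhere along short fine chains.
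They come from a theorem of Haxell.

\begin{thm}\label{thm_Haxell}{\em\cite{Haxell}}
If the vertex set of a finite graph of maximum degree at most $\Delta\ge1$ is partitioned into sets of size at least $2\Delta$, then some independent set meets all of them.\qed
\end{thm}

\begin{lem}\label{lem_marks}
Let $\Omega$ be a doubling metric space, let $\lambda>1$ and $r_j:=\lambda^{-j}$, and let $A,K\ge1$.
Every sufficiently large $A'$ has the following property.
Given finitely many finite sets $Y_j\sub\Omega$, there are sets $M_{j,a}\sub Y_j$ for $1\le a\le K$ such that
\begin{enumerate}[{\em (i)}]
\item if $x\in M_{j,a}$ and $x'\in M_{j',a'}$ with $j\le j'\le j+3$, then $x$ and $x'$ have distance more than $Ar_j$ unless $(x,j,a)=(x',j',a')$;
\item if the $r_{j+2}$-component of $y$ in $Y_j$ has diameter at least $A'r_j$, then for every $a$ some $r_{j+2}$-chain in $Y_j$ of diameter at most $A'r_j$ joins $y$ to~$M_{j,a}$.
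\end{enumerate}
\end{lem}

\begin{proof}
Choose $\Delta$ such that no ball of radius $A\lambda^3r$ contains more than $\Delta/7$ points of mutual distance more than $\lambda^{-2}r$, and put $k:=2\Delta K$.
Call an $r_{j+2}$-chain in $Y_j$ \emph{full} if its diameter lies between $2kr_j$ and $(2k+1)r_j$.
For every $j$ take a maximal family of full chains of mutual distance more than~$r_{j+2}$.
Each of them contains $k$ points of mutual distance more than~$r_j$.
We split these points into $K$ groups of size $2\Delta$, indexed by~$a$.

Form a graph on the pairs $(x,j)$ so obtained by joining $(x,j)$ and $(x',j')$ if $j\le j'\le j+3$ and the points have distance at most~$Ar_j$.
Its maximum degree is at most~$\Delta$.
Theorem~\ref{thm_Haxell} selects one point from every group, and the resulting sets $M_{j,a}$ satisfy~(i).

Let $A'\ge4k+3$.
A point $y$ as in (ii) is the first point of a full chain.
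By maximality, this chain comes within $r_{j+2}$ of a chain of our family.
The union of the two has diameter at most $(4k+3)r_j$, which proves~(ii).
\end{proof}

\section{Partitions of hyperbolic graphs}\label{sec_systems}

Let $G$ be as in Section~\ref{sec_hyp}.
A \emph{$t$-system of depth $u$} arises from a partition of $\{v: t\le h(v)\le u\}$ into connected sets by putting every vertex of larger height into the set that contains its parent.
The resulting sets are its \emph{classes}.
Its \emph{order} is the order of the family of the sets~$\rand P$, where $P$ is a class.
Note that $\eta\in\rand P$ if and only if some ray of $T_0$ converging to $\eta$ lies eventually in~$P$.

A connected set $P$ is \emph{$C$-good} if it has a vertex of minimal height, its \emph{root}, such that every $v\in P$ is joined, by a path in $P$ of length at most~$C$, to the root or to a vertex of smaller height than~$v$.
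A system is \emph{$C$-good} if the sets of the finite partition are.
A $C$-good system of depth $u$ is also one of every larger depth.

\begin{lem}\label{lem_tree}
Assume that there are $m$ and $C$ for which one of the following holds.
\begin{enumerate}[{\em (a)}]
\item For every $t\ge1$ there is a $C$-good $t$-system of order at most~$m$.
\item For every $t\ge1$ there is a $t$-system of order at most $m$ each of whose classes has diameter at most $C\sigma(t)$ and contains a vertex of height~$t$.
\end{enumerate}
Then $G$ has a spanning tree that represents $\rand G$ with multiplicity at most~$m$.
In case {\em (a)} its paths starting at $o$ are uniformly quasi-geodetic.
\end{lem}

\begin{proof}
Let $t_1:=1$.
Given $t_k$, take a $t_k$-system $\PF_k$ as in the assumption.
Choose $t_{k+1}$ larger than its depth and so large that every set of vertices of height $t_{k+1}-1$ and diameter at most $k\sigma(t_{k+1})$ meets at most $m$ classes.
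This is possible since $\widehat V$ is compact.
We restrict the classes of $\PF_k$ to the heights below~$t_{k+1}$.
In case (b) we choose any vertex of height $t_k$ in a class as its root.

Let $H$ be the spanning subgraph of $G$ consisting of all edges inside the restricted classes and the edges from their roots to the parents of these roots.
Contracting the classes turns $H$ into a tree.
So every path in $H$ from $o$ to a class contains the root of that class.
Give each vertex $v$ the weight $2^{h(v)}$ and let $\phi(v)$ be the least weight of an $o$--$v$ path in~$H$.
Joining each $v\ne o$ to a neighbour $v^-$ in $H$ with $\phi(v^-)=\phi(v)-2^{h(v)}$ defines a spanning tree~$T$.

In case (a), every $v\ne o$ is joined in $H$ to a vertex of smaller height by a path of length at most $C+1$.
Induction on the height gives
\[2^{h(v)}\le\phi(v)\le C_12^{h(v)}\qquad\text{with }C_1:=(C+1)2^{C+1}.\]
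Hence $\phi(v^-)\le(1-1/C_1)\phi(v)$.
So there is a constant $\gamma$ such that $h(v)-h(x)\ge i/\gamma-\gamma$ whenever $x$ lies $i$ steps before $v$ on the $o$--$v$ path of~$T$.
Thus these paths are uniformly quasi-geodetic.

In both cases there is a $D$ with the following property: if $x$ is a root of height~$t_k$, then all vertices whose path to $o$ in $T$ contains $x$ lie within $D\sigma(t_k)$ of~$x$.
In case (a) this follows by summing (H1) along the path.
In case (b) the path passes through only one class of each $\PF_i$ with $i\ge k$, and we sum their diameters and~(H1).
Therefore every ray of $T$ converges and the extension $\widehat T\to\widehat G$ is continuous.
Its image is compact and contains~$V$, so it contains~$\rand G$.

Suppose that $m+1$ distinct rays of $T$ start at $o$ and converge to~$\eta$.
The last vertex of height $t_{k+1}-1$ on each of them lies within $D\sigma(t_{k+1})+\sigma(t_{k+1}-1)$ of~$\eta$.
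For large~$k$, two of these vertices therefore lie in the same class of~$\PF_k$.
Then two of the rays share the root of this class, which has height at least~$t_k$.
For large $k$ this is impossible.
\end{proof}

The next lemma covers given sets by new classes that stay apart at the boundary.

\begin{lem}\label{lem_paint}
There is a constant $c_1$ with the following property.
Let $\PF$ be a $t$-system of depth less than $u$, and let $\NF\sub\PF$ be such that the sets $\rand P$ with $P\in\NF$ are disjoint.
Let $E_1,\dots,E_k$ be sets of vertices of height~$u$, and let $U_i$ be the set of vertices of height at least $u$ within $c_1\sigma(u)$ of~$E_i$.
Assume that the $U_i$ are disjoint and that each meets at most one member of~$\NF$.
Then there are a $t$-system $\PF'$ and $\NF'\sub\PF'$ such that
\begin{enumerate}[{\em (i)}]
\item the sets $\rand P$ with $P\in\NF'$ are disjoint;
\item $\bigcup\NF'$ contains $\bigcup\NF$ and all descendants of the~$E_i$, and it lies in $\bigcup\NF\cup\bigcup_iU_i$;
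\item the other classes of $\PF'$ are the sets $P\sm\bigcup\NF'$ with $P\in\PF\sm\NF$;
\item if $\NF=\emptyset$, then every member of $\NF'$ lies in one $U_i$ and has minimal height~$u$;
\item if $\PF$ is $C$-good and $|E_i|\le M$ for all~$i$, then $\PF'$ is $C'$-good of depth at most $u+C'$, where $C'$ depends only on $C$, $M$ and~$G$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider one set $E=E_i$, and let $P$ be the member of $\NF$ that meets~$U_i$, if there is one.
For each $e\in E\sm P$ we make the set of descendants of $e$ a new class.
These classes and $P$ are called \emph{active}.

For $l=1,2,\dots$ put $u_l:=u+l(2c+1)$.
If two vertices of height $u_l$ in distinct active classes have distance at most $3\sigma(u_l)$, take a bridge between them.
Unite all active classes that meet the bridge, and add to the union all descendants of vertices of the bridge.
If there are no such vertices, stop.
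Each round reduces the number of active classes, so at most $|E|$ bridges are used.

The heights on the bridge of round $l$ exceed those on all earlier bridges.
So every vertex of the bridge lies, before this round, in the same class as all its descendants.
Hence the active classes that miss the bridge are unchanged.
The inactive classes lose only sets that are closed under descendants and lie beyond their depth, so they remain connected and $C$-good.

One end of each bridge lies in a class not containing~$P$.
Therefore all vertices that change their class lie within
\[\sigma(u)+\sum_{l\ge1}\big(c\sigma(u_l)+\sigma(u_l-c)\big)=:(c_1-4)\sigma(u)\]
of~$E$, and this defines~$c_1$.
The processes for distinct $i$ thus do not interfere with each other or with further members of~$\NF$.
Let $\NF'$ consist of the resulting active classes and the remaining members of~$\NF$.
When the process stops in round~$l$, the vertices of height $u_l$ in distinct active classes have distance more than $3\sigma(u_l)$.
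By (H1) and the margin $4\sigma(u)$ in the definition of $c_1$ we obtain (i), and (ii)--(iv) are clear.

For (v), consider the vertices of an active class with heights between $u$ and $u_l+c$ after round~$l$.
By induction on~$l$, each is joined inside the class to a vertex of height $u-1$ if the class contains~$P$, and otherwise to every vertex of $E$ in the class.
These paths have heights at most $u_l+c$ and lengths bounded in terms of $l$ and~$c$.
\end{proof}

\section{Construction of the systems}\label{sec_construction}

This section is devoted to the following proposition.

\begin{prop}\label{prop_main}
Let $G$ be a hyperbolic graph of bounded degree and $n=\dim\rand G$.
Then there is a $C$ such that for every $t\ge1$ there is a $C$-good $t$-system of order at most $n+2$.
\end{prop}

We shall cut the graph into thin horizontal bands, which are coloured cyclically.
A class of colour $a$ spreads sideways in the bands of colour~$a$, and it passes from one such band to the next along sparse vertical wires.
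This lets several classes grow through each other, except where the possible positions of the wires cut off small pieces.
Such pieces, and the places where they are cut off, receive classes of their own.

\subsection{The constants}

Put $\kappa:=c+2$ and $A_0:=4\kappa+3$.
Choose $K_0$ such that no ball of radius $5r$ in $\widehat V$ contains more than $K_0$ points of mutual distance at least~$r$, and let $K:=K_0+2$.
Choose an integer $w\ge2c+1$ with $\lambda:=e^{\varepsilon Kw}\ge3A_0$, and put $r_j:=\lambda^{-j}=\sigma(jKw)$.

Let $A_1$ be a constant $A'$ of Lemma~\ref{lem_marks} for $A=(2\kappa+1)\lambda$ and one colour.
Let $A_2\ge\max\{A_0,A_1\}$ be such a constant for $A=\lambda^2(2\lambda A_1+\lambda A_0+2\kappa)$ and $K$ colours.
Put $A_3:=\lambda^2(A_1+A_2+\lambda A_0+\kappa)$ and choose an integer $s$ with
\begin{equation}\label{eq_s}
(A_2\lambda^4+2)(A_3+2)<\lambda^{s-3}.
\end{equation}
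From now on, \emph{bounded} means bounded in terms of $G$ and these constants.

Let $t$ be given and choose $j_0$ with $j_0Kw\ge t$.
Take a maximal set of points $x_i\in\widehat V$ of mutual distance at least~$r_{j_0}$.
Colour them greedily with $1,\dots,K_0$ so that points of the same colour have distance more than~$5r_{j_0}$.
As $V$ is countable, the countable sum theorem gives $\dim\widehat V=n$.
So $\widehat V$ has a closed cover of order at most $n+1$ by sets $W_i$ within $2r_{j_0}$ of~$x_i$.
Let $\theta>0$ be such that every set of diameter at most $\theta$ meets at most $n+1$ of them.

Choose $J\ge j_0+2s$ with $2(A_3+2)r_J\le\theta$.
The system we construct will have depth at most $JKw+C$ for a bounded~$C$, and we take $J$ so large that this is less than $2JKw$.
Let $Z$ be the finite set of all vertices of height $2JKw$.

\subsection{Bands and wires}

For $1\le a\le K$, the \emph{band} $(j,a)$ consists of the vertices with heights in $[(jK+a-1)w,(jK+a)w)$, and it has \emph{colour}~$a$.
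The \emph{window} $j$ is the union of the bands $(j,1),\dots,(j,K)$.
For $z\in Z$ let $z_{j,a}$ be its ancestor of height $(jK+a-1)w+c$.

Consider an $r_{j+1}$-chain in $Z$ from $z$ to~$z'$.
By (H1) and (H2), the ancestors of consecutive points at this height are joined by bridges.
These form a walk from $z_{j,a}$ to $z'_{j,a}$ in the band $(j,a)$, the \emph{trace} of the chain.
It lies within $(c+1)r_j$ of the chain, and hence:
\begin{itemize}
\item[($*$)] If the chain has distance more than $\kappa r_j$ from $p\in Z$, then its trace contains no ancestor of~$p$.
\end{itemize}

Lemma~\ref{lem_marks} with $Y_j=Z$ and one colour gives sets $S_j\sub Z$ of \emph{sites} for $j_0\le j\le J$.
For $j_0<j<J$ let $O_j$ be the union of the closed balls in $Z$ of radius $\kappa r_j$ around the points of $S_{j-1}\cup S_j\cup S_{j+1}$.
Any two of these balls have distance more than~$r_j$.
An $r_{j+2}$-component of $Z\sm O_j$ is \emph{long} if its diameter is at least $A_2r_j$, and \emph{short} otherwise.
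Let $L_j$ be the union of the long components.

We apply Lemma~\ref{lem_marks} again, now with $Y_j=Z\sm O_j$ and $K$ colours, to obtain sets~$M_{j,a}$.
For every $x\in M_{j,a}\cap L_j$, the choice of the sites gives an $r_{j+2}$-chain in $Z$ of diameter at most $A_1r_j$ from $x$ to some $p\in S_j$.
The path of $T_0$ from $p_{j,a}$ to $p_{j+1,a}$ is a \emph{wire} of \emph{level} $j$ and \emph{colour}~$a$.
We call $p$ its site and the chain its \emph{access chain}.
Only wires of the levels $j-1$ and $j$ meet the window~$j$.
The value of $A$ in the second application yields:
\begin{itemize}
\item[($**$)] The access chains of two wires with levels in $\{j-1,j,j+1,j+2\}$ have distance more than $(\lambda A_0+2\kappa)r_j$.
\end{itemize}
In particular the wires are disjoint.
Let $V_a$ consist of the vertices on wires of colour $a$ and of those vertices in bands of colour $a$ that lie on no wire.
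The sets $V_1,\dots,V_K$ are disjoint.

\begin{clm}\label{clm_lift}
If $y\in L_j$, then $y_{j,a}$ and $y_{j+1,a}$ are joined by a path in $V_a$ that lies in the windows $j,j+1$ and within $(A_1+A_2+\kappa)r_j$ of~$y$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_lift}]
Join $y$ to some $x\in M_{j,a}$ by an $r_{j+2}$-chain in $Z\sm O_j$ of diameter at most $A_2r_j$, and continue along the access chain of the wire defined by~$x$.
Trace this chain in both bands $(j,a)$ and $(j+1,a)$.
By ($*$), the definition of $O_j$ and ($**$), the traces meet no other wire.
They are joined by the wire of~$x$.
\end{proof}

\begin{clm}\label{clm_link}
Let $y,y'\in L_j\cap L_{j+1}$ be joined by an $r_{j+3}$-chain in $Z$ of diameter at most $\lambda A_0r_j$.
Then $y_{j,a}$ and $y'_{j,a}$ are joined by a path in $V_a$ that lies in the windows $j,j+1,j+2$ and within $A_3r_{j+2}$ of~$y$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_link}]
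By ($**$), at most one wire of the levels $j-1,\dots,j+2$ has its site within $\kappa r_j$ of the chain.
So by ($*$) the trace in one of the bands $(j,a)$ and $(j+2,a)$ meets no wire.
In the first case we are done.
In the second we apply Claim~\ref{clm_lift} twice to each of $y$ and~$y'$.
\end{proof}

By (H3), the paths in both claims have bounded length.

\subsection{A partition of $Z$}

For $z\in Z$ let $\ell(z)$ be the largest $j$ with $j_0<j<J$ and $z\notin L_j$, and let $\ell(z):=j_0$ if there is none.
Thus $z\in L_j$ whenever $\ell(z)<j<J$.
For $F\sub Z$ put $b(F):=\min_{z\in F}\ell(z)$.
We partition $Z$ into coloured \emph{atoms} of three kinds.
\begin{enumerate}[$\bullet$]
\item The points with $\ell(z)=j_0$ are partitioned into \emph{free atoms}, at most one inside each~$W_i$.
Such an atom has the colour of~$x_i$.
\item For $j_0<j<J$, the points with $\ell(z)=j$ in a short component of $Z\sm O_j$ form a \emph{pocket}, if there are any.
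Pockets have colour $K-1$.
\item The remaining points satisfy $z\in O_{\ell(z)}$.
We start with their partition into singletons.
As long as two sets $F,F'$ have distance at most $r_{m+4}$, where $m=\max\{b(F),b(F')\}$, we unite them.
The final sets are the \emph{necks}, and they have colour~$K$.
\end{enumerate}
The last process resembles the saturated unions of asymptotic dimension theory, see~\cite{BD}.

\begin{clm}\label{clm_atoms}
Let $F\neq F'$ be atoms and $m:=\max\{b(F),b(F')\}$.
\begin{enumerate}[{\em (a)}]
\item We have $\diam F\le A_2r_{b(F)}$.
\item If $F$ and $F'$ have the same colour, then their distance is more than~$r_{m+4}$.
\item If $F$ is a pocket and $F'$ is not a neck, then their distance is more than~$r_{m+2}$.
\item For $j>b(F)$, every $z\in F$ is joined to some $y\in F$ with $\ell(y)<j$ by an $r_{j+4}$-chain in $F$ of diameter at most~$A_0r_j$.
\end{enumerate}
\end{clm}

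\begin{proof}[Proof of Claim~\ref{clm_atoms}]
In (c), the two atoms lie in distinct $r_{m+2}$-components of $Z\sm O_m$.
This also gives (b) for pockets, and (b) holds for the other atoms by construction.
Assertions (a) and (d) are clear for free atoms and pockets, since $\ell$ is constant on them.

It remains to prove (a) and (d) for necks.
Whenever we unite two sets, we record an edge of \emph{rank} $m$ between two of their points of distance at most~$r_{m+4}$.
Let $\Phi_j$ be the forest formed by all points of necks and the edges of rank at least~$j$.
Every set $F$ that occurs in the process has the following property.
\begin{itemize}
\item[($\dagger$)] If $b(F)\ge j$, then $F$ is connected in~$\Phi_j$. If $b(F)<j$, then every component of $\Phi_j$ in $F$ contains exactly one point with $\ell<j$.
\end{itemize}
Indeed, an edge of rank at least $j$ attaches a set with $b\ge j$ to one component of the other set, while an edge of smaller rank joins two sets with $b<j$.

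We show by downward induction that the components of $\Phi_j$ have diameter at most~$A_0r_j$.
The forest $\Phi_J$ has no edges.
A component of $\Phi_j$ consists of components of $\Phi_{j+1}$ joined by edges of rank~$j$, and we may assume that there is such an edge.
By ($\dagger$), each of these smaller components contains exactly one point with $\ell\le j$, its \emph{anchor}.
Again by ($\dagger$), all anchors but at most one have $\ell=j$ and hence lie in~$O_j$.
Anchors of adjacent components have distance at most $2A_0r_{j+1}+r_{j+4}\le r_j$, and an $r_j$-chain in $O_j$ stays in one ball.
So either all anchors lie in one ball of~$O_j$, or they all lie within $(2\kappa+1)r_j$ of the exceptional anchor.
The diameter is thus at most $(4\kappa+2)r_j+2A_0r_{j+1}\le A_0r_j$.
Together with ($\dagger$) this proves (a) and~(d).
\end{proof}

\subsection{The classes}

An atom $F$ is \emph{early} if $b(F)\le J-2s$, and \emph{late} otherwise.
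All free atoms are early.

Let $F$ be an early atom of colour~$a$, put $g:=b(F)+s$, and let $Q$ be an $r_{g+3}$-component of~$F$.
For $g\le j\le J-2$ let $Q_j:=\{y\in Q:\ell(y)<j\}$, and let $Q_{J-1}:=Q_{J-2}$.
For $j\ge g$, the chains of Claim~\ref{clm_atoms}(d) that start in $Q$ stay in~$Q$.
Let $Y_Q$ be the set of vertices on the following paths and walks:
\begin{enumerate}[(1)]
\item a path as in Claim~\ref{clm_lift}, for all $g\le j<J$ and $y\in Q_j$;
\item a path as in Claim~\ref{clm_link}, for all $g\le j\le J-2$ and all $y,y'\in Q_j$ that are joined by a chain as in that claim;
\item if $a=K$, for every $z\in Q$ the trace in the band $(J,K)$ of a chain from $z$ to $Q_{J-2}$ given by Claim~\ref{clm_atoms}(d).
\end{enumerate}
No wire of another colour meets the band $(J,K)$, so $Y_Q\sub V_a$.
The set $Y_Q$ lies in the windows $g,\dots,J$, and its vertices in the window $i$ lie within $A_3r_i$ of~$Q$.
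Moreover,
\begin{equation}\label{eq_end}
z_{J,a}\in Y_Q\qquad\text{for all }z\in Q.
\end{equation}
This follows from (3) if $a=K$, and otherwise from (1), because then $Q=Q_g$.

\begin{clm}\label{clm_up}
Every vertex of $Y_Q$ in a window $i>g$ is joined by a path of bounded length in $Y_Q$ to an earlier window.
For every $i\geq g$, any two vertices of $Y_Q$ in windows up to $i$ are joined in $Y_Q$ within the windows up to $i+2$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_up}]
By (H3), the walks in (3) have a bounded number of vertices.
So a vertex of $Y_Q$ in the window $i$ is joined by a path of bounded length to some $y_{j,a}$ with $y\in Q_j$ and $j\le i$.
Let $j>g$.
If $y\in Q_{j-1}$, then (1) joins $y_{j,a}$ to~$y_{j-1,a}$.
Otherwise $j\le J-2$, and Claim~\ref{clm_atoms}(d) for $j-1$ gives an $r_{j+3}$-chain of diameter at most $\lambda A_0r_j$ from $y$ to some $y'\in Q_{j-1}$.
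Then (2) and (1) join $y_{j,a}$ to~$y'_{j-1,a}$.
This proves the first assertion.
By iteration we reach a vertex $y_{g,a}$ with $y\in Q_g$, using only windows up to $i+2$.

It remains to join these vertices to each other.
Assign to each $z\in Q$ a point $y(z)\in Q_g$ by Claim~\ref{clm_atoms}(d), with $y(z)=z$ for $z\in Q_g$.
If $\varrho(z,z')\le r_{g+3}$, then $y(z)$ and $y(z')$ are joined by an $r_{g+3}$-chain of diameter at most $(2A_0+1)r_g\le\lambda A_0r_g$, so (2) applies to them with $j=g$.
Since $Q$ is an $r_{g+3}$-component, the claim follows.
\end{proof}

Suppose that $Y_Q$ and $Y_{Q'}$ with $Q\ne Q'$ share a vertex in the window~$i$.
Then they have the same colour, and $Q$ and $Q'$ have distance at most $2A_3r_i$, which is less than $r_{i-s+4}$ by~\eqref{eq_s}.
Claim~\ref{clm_atoms}(b) shows that $Q$ and $Q'$ lie in the same atom.
As their distance is more than~$r_{g+3}$, we also have $i<g+s$.

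Unite intersecting sets $Y_Q$ until the resulting sets are disjoint, and call these \emph{blocks}.
The \emph{target} of a block is the union of the corresponding sets~$Q$.
By Claim~\ref{clm_up}, any two vertices of a block in the window $g$ are joined in the block within the windows up to $g+s+2$.
By Claim~\ref{clm_atoms}(a) and (H3), the block has a bounded number of vertices in these windows.
Together with the first part of Claim~\ref{clm_up}, this shows that all blocks are $C$-good for a bounded~$C$.
Furthermore:
\begin{itemize}
\item[(B1)] The targets of distinct blocks of the same colour have distance more than~$r_{J-s+3}$.
\end{itemize}

We extend the blocks to a $t$-system $\PF$ of depth $(J+1)Kw$.
Each vertex outside the blocks with height between $t$ and $JKw$ starts a class of its own.
Each vertex outside the blocks with larger height joins the class of its parent.
This system is $C$-good and has the following properties.
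\begin{itemize}
\item[(B2)] In the class of a block, all vertices of height at least $JKw$ lie within $(A_3+1)r_J$ of the target.
\item[(B3)] Every point of an early atom lies in the class of some block. Every point of an early neck lies in the class of a block of colour~$K$.
\end{itemize}
Here (B3) follows from~\eqref{eq_end}, because the band $(J,K)$ is the last one that meets a block and it meets only blocks of colour~$K$.

\medskip

It remains to treat the late atoms.
Let $\NF$ be the set of classes of blocks of colour~$K$.
By (B1), (B2) and~\eqref{eq_s}, the sets $\rand P$ with $P\in\NF$ are disjoint.
Choose $u>(J+1)Kw$ with $(c_1+1)\sigma(u)\le r_{J+4}$ and with $u-JKw$ bounded.
For every late neck $F$ let $E_F:=\{z(u):z\in F\}$.
These sets have bounded size by Claim~\ref{clm_atoms}(a) and~(H3).
The corresponding sets $U_F$ of Lemma~\ref{lem_paint} lie within $r_{J+4}$ of~$F$, so they are disjoint by Claim~\ref{clm_atoms}(b).

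Assume that $U_F$ meets a member of~$\NF$.
Then $F$ comes within $(A_3+2)r_J$ of the target of that member.
Claim~\ref{clm_atoms}(b) gives $r_{b(F)+4}<(A_3+2)r_J$, and thus $\diam F\le A_2\lambda^4(A_3+2)r_J$.
By \eqref{eq_s} and~(B1), the set $U_F$ meets no second member of~$\NF$.

So Lemma~\ref{lem_paint} applies and yields a family~$\NF'$.
We apply it once more, with the empty family in place of~$\NF$, to the ancestors of the late pockets at a height $u'$ that exceeds the new depth by one.
(We may assume $u'>u$.)
This yields a family $\SF$ of classes, each within $r_{J+4}$ of a late pocket.
The final system is $C$-good and has depth at most $JKw+C$ for a bounded~$C$.

\begin{clm}\label{clm_order}
The final system has order at most $n+2$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_order}]
Let $\eta\in\rand G$, and let $Z_\eta$ be the set of points of $Z$ on rays of $T_0$ that converge to~$\eta$.
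These points lie within $r_{2J}$ of~$\eta$, and we have to count the classes that meet~$Z_\eta$.
At most one of them lies in~$\SF$, and at most one stems from~$\NF'$.
Call the others \emph{ordinary}.

All necks and all late pockets lie in $\bigcup\NF'\cup\bigcup\SF$.
So a point of $Z_\eta$ in an ordinary class lies in an early atom that is not a neck.
By~(B3), its class stems from a block, and this block has colour less than~$K$.

If $Z_\eta$ meets a member of~$\SF$, then all of $Z_\eta$ lies within $r_{J+1}$ of a late pocket.
By Claim~\ref{clm_atoms}(c) there is then no ordinary class, and we have at most two classes.

Otherwise it suffices to show that there are at most $n+1$ ordinary classes.
By~(B2), their targets come within $(A_3+2)r_J$ of~$\eta$.
By (B1) and~\eqref{eq_s} they have distinct colours, so they lie in distinct early atoms.
If one of these atoms is a pocket, then it is the only one by Claim~\ref{clm_atoms}(c) and~\eqref{eq_s}.
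If all of them are free, then there are at most $n+1$, since $2(A_3+2)r_J\le\theta$.
\end{proof}

This completes the proof of Proposition~\ref{prop_main}.\qed

\section{Tree-likeness of hyperbolic spaces}

We first deduce our results for graphs and then pass to arbitrary spaces.

\subsection{The case: hyperbolic graphs}\label{sec_graphs}

\begin{thm}\label{thm_graphs}
Every hyperbolic graph $G$ of bounded degree has a quasi-geodetic spanning tree that represents $\rand G$ with multiplicity at most
\[\min\{\dim\rand G+2,\ \dim_N\rand G+1\}.\]
\end{thm}

\begin{proof}
The first bound follows from Proposition~\ref{prop_main} and Lemma~\ref{lem_tree}(a).
For the second, let $m:=\dim_N\rand G$ and let $t$ be given.
Cover $\rand G$ by families $\FF_0,\dots,\FF_m$, each consisting of sets of mutual distance more than $(2c_1+2)\sigma(t)$ and of diameter at most $A\sigma(t)$, where $A$ does not depend on~$t$.

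Start with the $t$-system of depth $t$ given by the singletons.
For $a=0,\dots,m$ in turn, let $u_a$ exceed the current depth by one.
For $F\in\FF_a$ let $E_F$ be the set of vertices of height $u_a$ on rays of $T_0$ that converge to points of~$F$.
Apply Lemma~\ref{lem_paint} to these sets with $\NF=\emptyset$.
By induction and~(H3), the numbers $u_a-t$ and $|E_F|$ and the goodness constants are bounded independently of~$t$.

In the end, every ray of $T_0$ lies eventually in a class created in one of the $m+1$ steps.
Classes created in the same step have no common accumulation point.
So the order is at most $m+1$, and Lemma~\ref{lem_tree}(a) applies.
\end{proof}

\begin{thm}\label{thm_top}
Every locally finite hyperbolic graph $G$ with $\dim\rand G=n<\infty$ has a spanning tree that represents $\rand G$ with multiplicity exactly $n+1$.
\end{thm}

\begin{proof}
Given~$t$, take families $\FF_0,\dots,\FF_n$ from Theorem~\ref{thm_dim}(ii) with $r=\sigma(t)$.
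Proceed as in the previous proof, but choose each $u_a$ so large that the sets $U_F$ with $F\in\FF_a$ are disjoint.
We obtain a $t$-system of order at most $n+1$ whose classes have diameter at most $(2c_1+3)\sigma(t)$.

A class created in step $a$ has a vertex of height~$u_a$, and the parent of this vertex lies in an older class.
Unite each new class with such an older class.
This does not increase the order.
Afterwards every class contains a vertex of height~$t$, which is reached from any of its vertices through at most $n+2$ of the previous classes.
So Lemma~\ref{lem_tree}(b) applies.
The multiplicity is not smaller than $n+1$ by Theorem~\ref{thm_dim}(iii).
\end{proof}

\subsection{The case: hyperbolic spaces}

Let $X_0$ be the union of all geodetic rays of $X$ that start at~$o$.
The space $X$ is \emph{visual} if it lies in a bounded neighbourhood of~$X_0$.
In this subsection, distances refer to the metric $d$ of~$X$.

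\begin{lem}\label{lem_graph}
If $\rand X$ is doubling, then $X$ contains, as a closed subspace, a connected graph $G$ of bounded degree with the following properties.
Its edges are geodesics of bounded length.
The inclusion of~$G$, taken with edges of length~$1$, is a quasi-isometric embedding that induces a quasisymmetric homeomorphism $\rand G\to\rand X$.
Every point of $X_0$ is close to a vertex of~$G$, with a bound that depends only on~$\delta$.
\end{lem}

\begin{proof}
By hyperbolicity there is a $D=D(\delta)$ with two properties.
Geodesics with ends in $X_0$ lie within $D$ of~$X_0$.
And if $x,x'$ lie at distances $t,t'$ from $o$ on geodetic rays to $\xi,\xi'$, then $d(x,x')$ differs from $t+t'-2\min\{t,t',(\xi,\xi')\}$ by at most~$D$.

Let $S\ni o$ be a maximal subset of $X_0$ whose points have mutual distance more than $D+3$.
Consider the points of $S$ in a ball of radius $R$ whose distance from $o$ lies in $[t,t+1]$.
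The corresponding boundary points have mutual Gromov-products in $[t-R-D,t]$.
As $\rand X$ is doubling, their number is bounded in terms of~$R$.
Hence so is the number of points of $S$ in any ball of radius~$R$.

We join every two points of $S$ of distance at most $4D+7$ by a geodesic.
However these geodesics are chosen, each meets a bounded number of others.
Any $x,y\in S$ are connected by a sequence of at most $d(x,y)+2$ of them.

To ensure that their union is a graph, we choose them one at a time.
Take any geodesic $\pi$ between the next pair, and follow it to its first point on an earlier geodesic~$\pi'$.
Replace the segment of $\pi$ from there to its last point on $\pi'$ by the corresponding segment of~$\pi'$, which has the same length.
Continue from the end of this segment, disregarding~$\pi'$.
After a bounded number of steps we have a geodesic made of a bounded number of segments.
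Each of them lies in an earlier geodesic or meets the earlier geodesics at most in its ends.

Let $G$ be the union of all these geodesics.
Its vertices are the points of $S$ and the ends of the segments, and we subdivide each edge once to avoid parallel edges.
The degrees and the number of vertices on each geodesic are bounded.
So the inclusion is a quasi-isometric embedding whose image has finite Hausdorff distance from~$X_0$.
Therefore $G$ is hyperbolic, and the induced map of the boundaries is onto and quasisymmetric, see~\cite[Chapter~5]{BS}.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm_main}
Let $X$ be a proper $\delta$-hyperbolic geodetic space whose boundary has finite Assouad dimension.
Then there is a rooted $\real$-tree $T\sub X$ with the following properties.
\begin{enumerate}[{\em (i)}]
\item It is quasi-geodetic and represents~$\rand X$.
\item Every point of $\rand X$ has at most
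\[\min\{\dim\rand X+2,\ \dim_N\rand X+1\}\]
preimages in~$\rand T$.
\item There is a $\Delta$ depending only on $\delta$ such that every geodetic ray of $X$ lies eventually within $\Delta$ of~$T$.
If $X$ is visual, then all of $X$ lies in a bounded neighbourhood of~$T$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm_graphs} to the graph $G$ of Lemma~\ref{lem_graph}.
The boundaries of $G$ and $X$ have the same topological and the same Nagata dimension.
A subpath with $k$ edges of a ray of $T$ from the root has length at most a constant multiple of $k$ in~$X$, and its ends have distance at least $k/\gamma-\gamma$ for a constant~$\gamma$.
This gives (i) and~(ii).
For (iii), note that $T$ contains all vertices of~$G$, and that every geodetic ray of $X$ is eventually close to~$X_0$, with a bound depending only on~$\delta$.
\end{proof}

With the results of \cite{LR} and~\cite{BL} and with Theorem~\ref{thm_dim}(iii) we obtain the following.

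\begin{cor}\label{cor_groups}
The tree of Theorem~\ref{thm_main} has multiplicity at most $\lfloor\dim_A\rand X\rfloor+1$.
If the isometry group of $X$ acts coboundedly, then the multiplicity is exactly $\dim\rand X+1$.
In particular, every locally finite Cayley graph of an infinite hyperbolic group $\Gamma$ has a quasi-geodetic spanning tree of the least possible multiplicity $\dim\rand\Gamma+1$.\qed
\end{cor}

\section{Lower bounds}

We show that Theorem~\ref{thm_main} is best possible in two respects.
Both examples are graphs.
After discarding the points that lie on no ray and moving the root along an edge, we may regard a quasi-geodetic tree in them as a subgraph rooted at a vertex.
All rays below start at the root unless stated otherwise.

\begin{thm}\label{thm_sharp}
For every $n\ge0$ there is a hyperbolic graph $G$ of bounded degree with $\dim\rand G=n$ in which every quasi-geodetic tree that represents $\rand G$ has multiplicity at least $n+2$.
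\end{thm}

\begin{proof}
We construct a compact set $Z$ in the unit cube of~$\real^{n+2}$, and distances in this proof are Euclidean.
A \emph{plate} is an axis-parallel $(n+1)$-dimensional box.
We define sets~$Z_m$, each a finite union of plates that meet only in their relative boundaries.
Let $Z_0$ be a plate in the interior of the cube.

To obtain~$Z_m$, subdivide the plates of $Z_{m-1}$ into plates of diameter at most $1/m$.
In the relative interior of each, choose a point $x$ whose coordinates along the plate are irrational.
Choose $l_m>0$ so small that the balls of radius $2l_m$ around these points are disjoint, lie in the cube, and meet $Z_{m-1}$ only in the relative interior of the respective plate.
Choose an integer $\tau_m$ with $2^{-\tau_m}\le l_m/m$.
Let $I_x$ be a segment of length $l_m$ that starts at $x$ and is perpendicular to the plate.
Remove from the plate a small open $(n+1)$-cube $U_x$ centred at~$x$, and attach the \emph{tube} $\rand U_x+(I_x-x)$.

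The set $Z_m$ maps continuously to the $n$-dimensional union of the relative boundaries of the subdivided plates: collapse the tubes and project radially from the points~$x$.
This moves points by at most $2/m$.
So $Z_m$ has a finite closed cover of order at most $n+1$ by sets of diameter at most $5/m$, and a slight thickening of this cover has the same order.

Put $\beta_m:=\sum_{i>m}2l_i$.
We choose the cubes $U_x$ and the later lengths $l_i$ so small that $(l_m)$ decreases and the following hold for all $m\ge1$.
\begin{enumerate}[(1)]
\item The number $\diam U_x+\beta_m$ is less than $2^{-\tau_m}$, less than $l_m/10$, and less than the distance from the line through $I_x$ to the hyperplanes of the $2^{-\tau_m}$-grid parallel to it.
\item All sides of the plates of $Z_m$ are longer than~$3\beta_m$.
\item The $\beta_m$-neighbourhood of $Z_m$ has a finite closed cover of order at most $n+1$ by sets of diameter at most $6/m$.
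\end{enumerate}
The sets $Z_m$ converge to a compact set $Z$ at Hausdorff distance at most $\beta_m$ from~$Z_m$.
By (3) we have $\dim Z\le n$.

Let the vertices of $G$ be the closed dyadic subcubes of the unit cube that meet~$Z$.
Join each cube to its parent and to the cubes of the same size that it meets.
This graph has bounded degree, and the cubes of side $2^{-t}$ have height~$t$.
It is a version of the standard hyperbolic approximation of~$Z$, so it is hyperbolic with boundary~$Z$, see \cite{Elek} and~\cite[Chapter~6]{BS}.

Let $T$ be a quasi-geodetic tree that represents~$Z$.
For a ray $R$ and large $t$ let $v_t(R)$ be its first vertex of height~$t$.
As $T$ is a tree, $v_{t'}(R)$ determines $v_t(R)$ for $t\le t'$.
By the stability of quasi-geodesics there is a $D\ge1$ such that all cubes on $R$ from $v_t(R)$ onwards lie within $D2^{-t}$ of the limit of~$R$.
Let $t_m$ be the least integer with $D2^{-t_m}\le l_m/12$.
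For large $m$ we have $t_m\le\tau_m$.

\begin{clm}\label{clm_planar}
For large~$m$, every segment $I_x$ of step $m$ has an inner point $y$ such that all rays of $T$ with limit within $2^{-\tau_m}$ of $y$ have the same vertex~$v_{t_m}$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_planar}]
Consider the rays whose limits lie within $l_m/4$ of the midpoint of~$I_x$, and their segments from $v_{t_m}$ to~$v_{\tau_m}$.
The cubes on these segments have height at most $\tau_m$ and lie within $l_m/3$ of the midpoint.
By (1), they all meet the line through~$I_x$.
So they correspond to dyadic intervals of that line and span a plane graph in which the cubes of height $\tau_m$ lie on the outer face in their natural order.

Label the last vertex of each segment by its first vertex.
There are at most $16D$ labels, and segments with distinct labels are disjoint.
By planarity, the labelled cubes contain no subsequence with labels $\alpha,\alpha',\alpha,\alpha'$ where $\alpha\ne\alpha'$.
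Hence the label changes at most $(16D)^2$ times along the line.
The middle quarter of $I_x$ has length at least $m2^{-\tau_m}/4$.
So for large $m$ it contains a point $y$ such that all labelled cubes within $(D+1)2^{-\tau_m}$ of $y$ have the same label.
This point is as required.
\end{proof}

Suppose that $T$ has multiplicity at most $n+1$.
Fix $k\ge1$ such that the claim holds for all $m>k$, and let $t:=t_{k+1}$.
For a vertex $\alpha$ of height $t$ let $C_\alpha$ be the set of limits of the rays with $v_t=\alpha$.
These sets form a finite closed cover of $Z$ of order at most $n+1$, and they have diameter at most $l_{k+1}/6\le\beta_k$.

We show for all $m\ge k$ that $Z_m$ has a closed cover of order at most $n+1$ by sets $A_\alpha$ that lie within $\beta_m$ of~$C_\alpha$.
For large $m$ we can take the intersections of $Z_m$ with the closed $\beta_m$-neighbourhoods of the~$C_\alpha$.
Now assume that we have such a cover for some $m>k$.
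By Claim~\ref{clm_planar} and~(1), the cross-section $\rand U_x+(y-x)$ of each tube of step $m$ meets only one set~$A_\alpha$.
Delete the part of the tube beyond this cross-section, and map the rest onto $\overline{U_x}$ by
\[q+\mu(y-x)\mapsto x+(1-\mu)(q-x)\qquad(q\in\rand U_x,\ 0\le\mu\le1).\]
Together with the identity elsewhere, this is a continuous map onto $Z_{m-1}$ that moves points by at most~$2l_m$.
Its only non-trivial fibres are the cross-sections.
So the images of the $A_\alpha$ form the desired cover of~$Z_{m-1}$.

For $m=k$ we obtain a closed cover of a plate of order at most $n+1$ by sets of diameter at most~$3\beta_k$.
By (2), this contradicts Theorem~\ref{thm_dim}(iv).
Thus the multiplicity is at least $n+2$.
Finally, Theorem~\ref{thm_graphs} now shows that $\dim Z\ge n$.
\end{proof}

\begin{thm}\label{thm_nondoubling}
There is a locally finite hyperbolic graph $G$ with $\dim\rand G=0$ in which every quasi-geodetic tree that represents $\rand G$ has infinitely many rays to some boundary point.
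\end{thm}

\begin{proof}
We construct $G$ together with certain complete subgraphs, called \emph{seats}.
We start with a single edge, the seat of generation~$1$.

Let $S$ be a seat of generation~$m$.
Triangulate a geometric simplex whose barycentric coordinates $x_v$ are indexed by $v\in S$, so finely that every coordinate varies by less than $1/(m|S|)$ on each simplex of the triangulation.
Let $H_S$ consist of the $1$-skeleton of the triangulation and, for every maximal simplex, a new vertex at its barycentre joined to all its vertices.
Each maximal simplex together with its new vertex is a seat of generation $m+1$, with $|S|+1$ vertices.
Add $H_S$ to the graph, and join every vertex $x$ of $H_S$ to one $v\in S$ with $x_v\ge1/|S|$.
When all generations are built, attach a pendant ray to every vertex.

The graph $G$ is locally finite, and each $H_S$ has diameter at most $3$ in~$G$.
Contracting the first seat and all $H_S$ is therefore a quasi-isometry onto a locally finite tree.
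So $G$ is hyperbolic and $\dim\rand G=0$.
Let $G_S$ consist of $H_S$ and everything that was subsequently built on it.
All neighbours of $G_S$ lie in~$S$.

Let $T$ be a quasi-geodetic tree that represents~$\rand G$.
There is a $k$ such that every subpath of a ray of $T$ whose ends have distance at most $2$ has length at most~$k$.
Let $S$ be a seat of generation $m\ge k$ such that $G_S$ does not contain the root.
Because of the pendant rays, every vertex $x$ of $H_S$ lies on a ray of~$T$.

Let $v=v(x)$ be the last vertex of $S$ on the path of $T$ from the root to~$x$.
The subpath from $v$ to $x$ has length at most $k$ and runs in $G_S$ after its first vertex.
Its second vertex has $v$-coordinate at least $1/|S|$.
Its consecutive vertices in $H_S$ are adjacent, since an excursion from $H_S$ leaves and returns through the same seat.
Hence $x_v>0$.
By Sperner's lemma, the map $x\mapsto v(x)$ takes all values in $S$ on some maximal simplex.
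So there is a seat $S'\sub H_S$ such that every $v\in S$ is joined to $S'$ by a path of $T$ that is directed away from the root and runs in $G_S$ after its first vertex.

Iterating this, we obtain seats $S=S_0,S_1,\dots$, which converge to a boundary point~$\eta$.
For every $i$ and every $v\in S_i$, the paths combine to a ray of $T$ from $v$ to $\eta$ that is directed away from the root and runs in $G_{S_i}$ after its first vertex.
For each vertex of this ray, $v$ is the last vertex of $S_i$ on its path from the root.
So these $|S_i|$ rays are disjoint.
As $|S_i|\to\infty$, the point $\eta$ has infinitely many preimages.
\end{proof}

By Theorem~\ref{thm_top}, the graphs of Theorems~\ref{thm_sharp} and~\ref{thm_nondoubling} do have spanning trees of multiplicity $\dim\rand G+1$.
In both examples, the additional rays are therefore forced by the requirement that the tree be quasi-geodetic.

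\end{document}
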